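\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mor}[1]{\|#1\|_{\mathcal M}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title{The sharp threshold for the one-dimensional Keller-Segel model\\ with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Keller-Segel model on the line with fractional diffusion of order $0<\alpha<1$, the range in which blow-up is possible. We find the optimal condition for global existence in the scale-invariant Morrey norm. If the initial mass in every interval of radius $r$ is at most $2\kappa_\alpha r^{1-\alpha}$, where $\kappa_\alpha=\Gamma(1-\alpha)/(2\Gamma(2-2\alpha)\cos(\pi\alpha/2))$, then the solution is global and smooth. If the same bound is reached on average over the scales around one point, then no global smooth solution exists. Neither statement assumes any symmetry. As $\alpha\to1$ the two criteria single out a critical mass equivalent to $4/(\pi(1-\alpha))$.
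\end{abstract}

\noindent{\bf Keywords.} Chemotaxis, fractional diffusion, global existence, blow-up, singular steady state, optimal constant.

\section{Introduction}

Cells which are attracted by a chemical of their own making may either disperse or aggregate. The Keller-Segel system is the basic macroscopic description of this competition. In the plane, with Brownian diffusion, the outcome is decided by an explicit number, the critical mass $8\pi$ \cite{BDP}. We look for the corresponding number when the cells move on a line and perform L\'evy flights. The model is
\begin{subequations}\label{KS}
\begin{align}
\partial_t\rho&=-\Lambda^\alpha\rho-\partial_x(\rho\,\partial_xc)\,,\qquad t>0\,,\quad x\in\R\,,\\
-\partial_{xx}^2c&=\rho\,,\qquad\text{with}\quad \partial_xc=-\tfrac12\sgn*\rho\,.
\end{align}
\end{subequations}
Here $\rho$ is the cell density, $c$ is the concentration of the attractant, and $\Lambda^\alpha$ is the Fourier multiplier $|\xi|^\alpha$:
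\[
\Lambda^\alpha f(x)=c_\alpha\int_\R\frac{f(x)-f(y)}{|x-y|^{1+\alpha}}\,dy\,,\qquad c_\alpha=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}\,.
\]
The initial datum $\rho_0$ is always a nonnegative measure of finite mass $M>0$.

Escudero \cite{E} proved global existence for $1<\alpha\le2$. For $\alpha\le1$, Bournaveas and Calvez \cite{BC} constructed global weak solutions when $\rho_0\in L^{p_0}$ for some $p_0>1/\alpha$ and $\|\rho_0\|_{L^{1/\alpha}}$ is below a constant $K_1(\alpha)$. For $\alpha<1$ they also proved blow-up of even solutions with a small first moment. Lafleche and Salem \cite{LS} obtained results of both kinds for more general kernels. The primitive of $\rho$ solves the fractal Burgers equation, and for $\alpha=1$ this rules out blow-up whatever the mass: see \cite{BG} on the circle, and \cite{KNS,DDL,AB} for the critical Burgers equation. For $\alpha<1$ the Burgers equation is known to keep small data regular and to develop singularities from suitable large data \cite{ADV,KNS,DDL}. To our knowledge, the threshold between the two regimes has not been identified.

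The closest results concern radial solutions in higher dimension. For $d\ge2$ and $2\alpha<d$, Biler, Karch and Zienkiewicz \cite{BKZ} found a singular steady state proportional to $|x|^{-\alpha}$. They proved global existence for regular radial data strictly below it (pointwise, if $\alpha<1$), and blow-up when a Morrey norm exceeds a larger constant. The latter criterion was improved in \cite{BZ}, but a gap remains. For Brownian diffusion and $d\ge10$, Naito \cite{N} showed that the singular steady state is the exact threshold for radial data.

We determine the threshold for \eqref{KS} in the whole range $0<\alpha<1$, without symmetry. Define the concentration of a measure and its Morrey norm by
\[
\Theta_\rho(x,r)=\frac{\rho([x-r,x+r])}{2r^{1-\alpha}}\,,\qquad \mor{\rho}=\sup_{x\in\R,\ r>0}\Theta_\rho(x,r)\,.
\]
This norm is invariant under the scaling $\ell^\alpha\rho(\ell^\alpha t,\ell x)$ of \eqref{KS}, and H\"older's inequality gives
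\begin{equation}\label{holder}
\mor{\rho}\le2^{-\alpha}\|\rho\|_{L^{1/\alpha}}\,.
\end{equation}
The threshold is
\begin{equation}\label{kappa}
\kappa_\alpha=\frac{\Gamma(1-\alpha)}{2\,\Gamma(2-2\alpha)\cos(\pi\alpha/2)}\,.
\end{equation}
It is the Morrey norm of the singular steady state $\rho_*(x)=(1-\alpha)\kappa_\alpha|x|^{-\alpha}$, which is given by the formula of \cite{BKZ} with $d=1$. One has $\kappa_\alpha\to1/2$ as $\alpha\to0$, $\kappa_{1/2}=\sqrt{\pi/2}$, and $\kappa_\alpha\sim2/(\pi(1-\alpha))$ as $\alpha\to1$.

A {\em regular solution} on $(0,T)$ is a nonnegative solution of \eqref{KS} which has constant mass, belongs to $C^1((0,T);H^n(\R))$ for every $n$, and converges narrowly to $\rho_0$ as $t\to0$. It is {\em global} if $T=\infty$. Regular solutions are unique. A bounded datum always has one, which is either global or blows up in $L^\infty$ in finite time (Proposition \ref{prop:local}).

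\begin{theorem}[Global existence]\label{global}
Let $0<\alpha<1$ and assume that
\[
\Theta_{\rho_0}(x,r)\le\kappa_\alpha\qquad\text{for all }x\in\R\,,\ r>0\,.
\]
Then \eqref{KS} has a unique global regular solution. It satisfies $\mor{\rho(t)}<\kappa_\alpha$ for all $t>0$, and $\|\rho(t)\|_{L^\infty}\le C(\alpha,M,\tau)/t$ for $t\ge\tau>0$. If $\mor{\rho_0}\le a<\kappa_\alpha$, then $\|\rho(t)\|_{L^\infty}\le C(\alpha,a)/t$ for all $t>0$.
\end{theorem}

By \eqref{holder}, the global existence theorem of \cite{BC} for $\alpha<1$ follows with $K_1=2^\alpha\kappa_\alpha$, with no $L^{p_0}$ assumption and with a unique smooth solution. Theorem \ref{global} also covers data of arbitrarily large or infinite $L^{1/\alpha}$ norm, and singular measures. The next result shows that the same constant governs blow-up.

\begin{theorem}[Blow-up]\label{BU}
Let $0<\alpha<1$. There is a positive probability density $p_\alpha$ on $(0,\infty)$ such that \eqref{KS} has no global regular solution if one of the following conditions holds:
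\begin{itemize}
\item[(a)] $\displaystyle\int_0^\infty\Theta_{\rho_0}(x_0,\ell z)\,p_\alpha(z)\,dz\ge\kappa_\alpha$ for some $x_0\in\R$ and $\ell>0$;
\item[(b)] $\mor{\rho_0}>4\kappa_\alpha$.
\end{itemize}
If the integral in (a) is at least $(1+h)\kappa_\alpha$ with $h>0$, the lifespan is at most $\ell^\alpha\log\big(1+\frac{4}{(1-\alpha)h}\big)$.
\end{theorem}

To discuss optimality, let $K_1^*(\alpha)$ be the supremum of the $K$ such that $\|\rho_0\|_{L^{1/\alpha}}\le K$ guarantees a global regular solution. Let $K_2^*(\alpha)$ be the infimum of the $K$ such that $\mor{\rho_0}>K$ excludes one.

\begin{theorem}[Optimality]\label{opt}
Let $0<\alpha<1$.
\begin{itemize}
\item[(i)] The constant $\kappa_\alpha$ cannot be increased in Theorem \ref{global}, even for even data in $C_c^\infty(\R)$. It cannot be decreased in Theorem \ref{BU}(a).
\item[(ii)] $\kappa_\alpha<K_2^*(\alpha)\le4\kappa_\alpha$, and $K_2^*(\alpha)/\kappa_\alpha\to1$ as $\alpha\to1$.
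\item[(iii)] $K_1^*(\alpha)\ge2^\alpha\kappa_\alpha$, and $K_1^*(\alpha)/(2^\alpha\kappa_\alpha)\to1$ both as $\alpha\to0$ and as $\alpha\to1$.
\end{itemize}
\end{theorem}

By the strict inequality in (ii), no value of the Morrey norm separates all global solutions from all singular ones. We do not determine $K_1^*(\alpha)$ or $K_2^*(\alpha)$ exactly for fixed $\alpha$. In particular \eqref{holder} is lossy for intermediate $\alpha$, where we do not claim that $2^\alpha\kappa_\alpha$ exceeds the constant that can be extracted from the $L^p$ estimates of \cite{BC}.

Section \ref{sec:GE} proves global existence. It relies on the two-point maximum principle of Kiselev, Nazarov and Volberg \cite{KNV,KNS} and on a nonlinear lower bound in the manner of Constantin and Vicol \cite{CV}. Section \ref{sec:BU} proves blow-up. As in \cite{DDL,CCG}, we follow a weighted integral along a characteristic. The new ingredient is the weight, a positive decreasing eigenfunction of the adjoint of the linearization at $\rho_*$, which loses nothing in the constant. Section \ref{sec:opt} proves optimality. From now on $0<\alpha<1$, and we write $\beta=1-\alpha$ and $\kappa=\kappa_\alpha$.

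\section{Global existence up to the threshold: proof of Theorem \ref{global}}\label{sec:GE}

We first collect the tools used in all three proofs. Let $\rho$ be a regular solution and set $m=\frac12\sgn*\rho$, so that $\partial_xm=\rho$ and $|m|\le M/2$. A cut-off argument gives
\begin{equation}\label{weak}
\frac d{dt}\int_\R\varphi\rho\,dx=-\int_\R(\Lambda^\alpha\varphi+m\varphi')\rho\,dx\,,\qquad\varphi\in C_b^2(\R)\,.
\end{equation}
Taking $\varphi=\sgn*\eta$ with $\eta\in C_c^\infty$ we obtain the fractal Burgers equation
\begin{equation}\label{burgers}
\partial_tm+\Lambda^\alpha m=m\,\partial_xm\,.
\end{equation}
We write $P(t)=\|\rho(t)\|_{L^\infty}$. The following facts are standard, but we need them for measure data.

\begin{proposition}[Local theory]\label{prop:local}
\begin{itemize}
\item[(i)] Two regular solutions with the same datum coincide.
\item[(ii)] Let $\rho^j$ be regular solutions on $(0,T)$ whose data converge narrowly to $\rho_0$. Assume that they are bounded in $L^\infty$, uniformly in $j$, on compact subintervals of $(0,T)$. Then $\rho_0$ has a regular solution $\rho$ on $(0,T)$, and $\rho^j(t)\to\rho(t)$ in $L^1$ for each $t$.
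\item[(iii)] A bounded datum has a regular solution for $t<\|\rho_0\|_{L^\infty}^{-1}$, with $P(t)\le(\|\rho_0\|_{L^\infty}^{-1}-t)^{-1}$. Hence $P(t)\to\infty$ at the maximal existence time if that time is finite. If $\rho_0$ belongs to every $H^n$, the solution is continuous in $H^n$ up to $t=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Kato's inequality, $w=m-\tilde m$ satisfies $\partial_t|w|+\Lambda^\alpha|w|\le\frac12\partial_x((m+\tilde m)|w|)$. The weight $\varphi=(1+x^2)^{-(1+\alpha)/2}$ obeys $|\Lambda^\alpha\varphi|+|\varphi'|\le C\varphi$, so $\frac d{dt}\int|w|\varphi\le C\int|w|\varphi$. As $t\to0$, $w$ is bounded and tends to $0$ almost everywhere. Thus $w=0$.

(ii) Let $n\ge1$ and $y=\|\partial_x^n\rho\|_{L^2}^2$ for a regular solution $\rho$. We use the Gagliardo-Nirenberg inequality $\|\partial_x^i\rho\,\partial_x^{n-i}\rho\|_{L^2}\le C_nP\|\partial_x^n\rho\|_{L^2}$, interpolation between $L^2$ and $\dot H^{n+\alpha/2}$, and $\|\rho\|_{L^2}^2\le MP$. They give
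\begin{equation}\label{energy}
y'\le C_nPy-2\|\Lambda^{n+\alpha/2}\rho\|_{L^2}^2\le C_nPy-2(MP)^{-\frac\alpha{2n}}\,y^{1+\frac\alpha{2n}}\,.
\end{equation}
The damping is superlinear, so $\rho^j$ is bounded in every $H^n$ on compact subintervals of $(0,T)$. By the equation, so is $\partial_t\rho^j$. Hence a subsequence converges locally uniformly with its space derivatives. By \eqref{weak},
\[
\Big|\int\varphi\rho^j(t)-\int\varphi\rho_0^j\Big|\le Ct\big(\|\Lambda^\alpha\varphi\|_{L^\infty}+\|\varphi'\|_{L^\infty}\big)\,.
\]
Applied to cut-offs at infinity, this gives tightness and hence convergence in $L^1$. It also shows that the limit attains the datum $\rho_0$. The limit is therefore a regular solution, and the whole sequence converges by (i).

(iii) Assume first that $\rho_0$ belongs to every $H^n$, and add a viscosity $\varepsilon\partial_{xx}^2\rho$. Duhamel's formula gives a local solution in $L^1\cap H^n$, which is nonnegative and has constant mass. The maximum principle gives $P'\le P^2$, and \eqref{energy} still holds. These bounds do not depend on $\varepsilon$ and continue the solution up to time $\|\rho_0\|_{L^\infty}^{-1}$. We let $\varepsilon\to0$ as in (ii). General bounded data are reached by mollification and (ii).
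\end{proof}

If $f$ is odd, bounded and Lipschitz, then for $r>0$ the value $\Lambda^\alpha f(r)$ equals
\begin{equation}\label{L}
\cL f(r)=\lambda_0r^{-\alpha}f(r)+\int_0^\infty(f(r)-f(z))J(r,z)\,dz\,,\qquad J(r,z)=\frac{c_\alpha}{|r-z|^{1+\alpha}}-\frac{c_\alpha}{(r+z)^{1+\alpha}}\,,
\end{equation}
where $\lambda_0=2c_\alpha/\alpha$. We use \eqref{L} to define $\cL$ for functions on $(0,\infty)$. The kernel $J$ is positive, symmetric and homogeneous of degree $-1-\alpha$. Moreover $J(1,\sigma)=O(\sigma)$ as $\sigma\to0$ and $J(1,\sigma)=O(\sigma^{-2-\alpha})$ as $\sigma\to\infty$.

\begin{proposition}[Power functions]\label{prop:power}
For $-2<\gamma<1+\alpha$ we have $\cL r^\gamma=\lambda(\gamma)r^{\gamma-\alpha}$, where
\begin{equation}\label{lambda}
\lambda(\gamma)=\lambda_0+\int_0^\infty(1-\sigma^\gamma)J(1,\sigma)\,d\sigma=\frac{\Gamma(1+\gamma)\cos(\pi\gamma/2)}{\Gamma(\beta+\gamma)\cos(\pi(\gamma-\alpha)/2)}\,.
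\end{equation}
The function $\lambda$ is strictly concave, and
\[
\lambda(-\beta-\gamma)=\lambda(\gamma)\,,\qquad\lambda(1)=0\,,\qquad\lambda(\beta)=\beta\kappa<\lambda(0)=\lambda_0\,.
\]
\end{proposition}

\begin{proof}
The integral formula follows from homogeneity. It shows that $\lambda$ is analytic and strictly concave. For $-1<\gamma<0$, the Fourier transform of $\sgn(x)|x|^\gamma$ is $-2i\,\Gamma(1+\gamma)\cos(\pi\gamma/2)\sgn(\xi)|\xi|^{-1-\gamma}$. This gives the second formula for $-\beta<\gamma<0$, and then for all $\gamma$ by analytic continuation (its singularities are removable). The values at $1$ and $\beta$ are read from it. The change of variable $\sigma\to1/\sigma$ on $(0,1)$ gives
\[
\lambda(\gamma)=\lambda_0-\int_1^\infty(\sigma^\gamma-1)(1-\sigma^{-\beta-\gamma})J(1,\sigma)\,d\sigma\,,
\]
which proves the symmetry and $\lambda(\beta)<\lambda_0$.
\end{proof}

In particular $S(r)=\kappa r^\beta$, the primitive of $\rho_*$, solves the stationary equation $\cL S=SS'$.

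\subsection{{\em A priori} Morrey estimates}

For a regular solution and $0<\gamma<1$, set
\[
q(t,x,r)=\frac{m(t,x+r)-m(t,x-r)}2\,,\qquad N_\gamma(t)=\sup_{x\in\R,\ r>0}\frac{q(t,x,r)}{r^\gamma}\,.
\]
Then $q=r^\beta\,\Theta_{\rho(t)}$ and $N_\beta(t)=\mor{\rho(t)}$.

\begin{lemma}[Two-point identity]\label{lem:two}
The function $N=N_\gamma$ is locally Lipschitz and the supremum is attained. For almost every $t$, at any maximum point $(x,r)$,
\begin{equation}\label{two}
N'=-Nr^{-\alpha}\big(\lambda(\gamma)-\gamma Nr^{\gamma-\beta}\big)-r^{-\gamma}\int_0^\infty w(z)J(r,z)\,dz\,,\qquad w(z)=Nz^\gamma-q(t,x,z)\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $q\le\min(M/2,rP)$, and $q\to0$ as $|x|\to\infty$, locally uniformly in $(t,r)$. So, locally in time, the supremum is attained in a fixed compact subset of $\R\times(0,\infty)$. Hence $N$ is locally Lipschitz, and $N'=r^{-\gamma}\partial_tq(t,x,r)$ whenever $N'$ exists.

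At the maximum point, $\partial_xq=0$ and $\partial_rq=\gamma Nr^{\gamma-1}$. This means $\rho(x+r)=\rho(x-r)=\gamma Nr^{\gamma-1}$. The function $q(t,x,\cdot)$ is the odd part of $m(t,x+\cdot)$, so \eqref{burgers} gives
\[
\partial_tq=\gamma N^2r^{2\gamma-1}-\cL[q(t,x,\cdot)](r)=\gamma N^2r^{2\gamma-1}-N\lambda(\gamma)r^{\gamma-\alpha}+\cL w(r)\,.
\]
Since $w(r)=0$, we have $\cL w(r)=-\int_0^\infty w(z)J(r,z)\,dz$.
\end{proof}

For $\gamma=\beta$, the first term in \eqref{two} is negative exactly when $N<\kappa$. The second term will allow us to include the endpoint.

\begin{lemma}[Decay of the Morrey norm]\label{lem:morrey}
Let $\rho_0$ belong to every $H^n$, with mass at most $M$ and $\mor{\rho_0}<\kappa$. Then $\mor{\rho(t)}$ is nonincreasing, and there is $\delta=\delta(\alpha,M)>0$ such that, as long as the solution exists,
\begin{equation}\label{gap}
\mor{\rho(t)}\le\kappa-\min(\kappa/2,\delta^2t^2)\,.
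\end{equation}
\end{lemma}

\begin{proof}
The function $N=N_\beta$ is continuous up to $t=0$, by Proposition \ref{prop:local}(iii) and \eqref{holder}. Define $R$ by $NR^\beta=M/2$. Since $q\le M/2$, a maximum point satisfies $r\le R$. For $z>R$ we have $w(z)\ge N(z^\beta-R^\beta)$ and, by convexity,
\[
J(r,z)=c_\alpha(1+\alpha)\int_{z-r}^{z+r}s^{-2-\alpha}\,ds\ge2c_\alpha(1+\alpha)\,rz^{-2-\alpha}\,.
\]
Integration over $z>R$ gives $\int wJ\,dz\ge\frac12\lambda_0\beta NrR^{-2\alpha}$. As long as $N<\kappa$, \eqref{two} and the inequality of arithmetic and geometric means yield
\[
N'\le-\beta N\Big((\kappa-N)r^{-\alpha}+\frac{\lambda_0}2r^\alpha R^{-2\alpha}\Big)\le-\beta N\Big(\frac{2N}M\Big)^{\alpha/\beta}\sqrt{2\lambda_0(\kappa-N)}\,.
\]
So $N$ decreases and stays below $\kappa$. While $N\ge\kappa/2$ we also get $\frac d{dt}\sqrt{\kappa-N}\ge\delta(\alpha,M)>0$, which proves \eqref{gap}.
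\end{proof}

\subsection{{\em A priori} $L^\infty$ estimates}

\begin{lemma}[Regularizing effect]\label{lem:reg}
If a regular solution satisfies $\mor{\rho(t)}\le a<\kappa$ on $(0,T)$, then $P(t)\le C(\alpha,a)/t$ on $(0,T)$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $\alpha$ and $a$. Since $\lambda(\beta)>a\beta$, we can fix $\gamma\in(\beta,1)$ such that $\delta_1=\lambda(\gamma)-a\gamma>0$. Let $A=N_\gamma$. At a maximum point we have $Ar^{\gamma-\beta}=\Theta_{\rho(t)}(x,r)\le a$. Hence \eqref{two} gives
\[
A'\le-\delta_1Ar^{-\alpha}\le-\delta_1A\,(A/a)^{\alpha/(\gamma-\beta)}\,,\qquad\text{so that}\qquad A(t)\le Ct^{-(\gamma-\beta)/\alpha}\,.
\]

Now let $x$ be a maximum point of $\rho(t)$. For almost every $t$ we have $P'=P^2-\Lambda^\alpha\rho(t,x)$. Recall that $\partial_rq(t,x,r)=\frac12(\rho(x+r)+\rho(x-r))\le P$. For any $s>0$, we discard the range $r<s$, integrate by parts and use $0\le q\le Ar^\gamma$:
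\[
\Lambda^\alpha\rho(t,x)=2c_\alpha\int_0^\infty\frac{P-\partial_rq}{r^{1+\alpha}}\,dr\ge2c_\alpha\Big(\frac P\alpha s^{-\alpha}-\frac{1+\alpha}{1+\alpha-\gamma}As^{\gamma-1-\alpha}\Big)\ge\lambda_0s^{-\alpha}\big(P-2As^{\gamma-1}\big)\,.
\]
Choose $s^{1-\gamma}=4A/P$ and put $\theta=\alpha/(1-\gamma)>1$. Since $\theta(\gamma-\beta)/\alpha=\theta-1$,
\[
P'\le P^2-\frac{\lambda_0}2P\Big(\frac P{4A}\Big)^\theta\le P^2-\delta_2\,t^{\theta-1}P^{1+\theta}
\]
for some $\delta_2>0$. Thus $y=tP$ satisfies $ty'\le y+y^2-\delta_2y^{1+\theta}$. The right-hand side is at most $-\delta_2y^{1+\theta}/2$ when $y$ exceeds some constant $y_0$. If $y(t)>y_0$ for some $t$, then $y$ would become infinite at an earlier positive time, which is impossible. So $y\le y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\rho_0^j=(1-1/j)\,\rho_0*\eta_j$, $j\ge2$, where $\eta_j$ is a standard even mollifier. These data belong to every $H^n$. Convolution with a probability density does not increase the Morrey norm, so $\mor{\rho_0^j}<\kappa$. By Lemmas \ref{lem:morrey} and \ref{lem:reg} the corresponding solutions $\rho^j$ do not blow up, and they satisfy \eqref{gap} with the same $\delta$.

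Given $\tau>0$, apply Lemma \ref{lem:reg} from time $\tau/2$ on, with the value of $a$ provided by \eqref{gap}. We get $\|\rho^j(t)\|_{L^\infty}\le C(\alpha,M,\tau)/t$ for $t\ge\tau$. By Proposition \ref{prop:local}, $\rho^j$ converges to the unique global regular solution with datum $\rho_0$, which inherits this bound and \eqref{gap}. If $\mor{\rho_0}\le a<\kappa$, then $\mor{\rho^j(t)}\le a$ for all $t$, and Lemma \ref{lem:reg} applies from time $0$.
\end{proof}

\section{Blow-up: proof of Theorem \ref{BU}}\label{sec:BU}

We work in a frame which moves with the chemotactic velocity. Let $\rho$ be a regular solution on $(0,T)$. Given $t_0\in(0,T)$, let $X$ solve $X'=-m(t,X)$ with $X(t_0)=x_0$. Denote by $Q$ and $B$ the odd and even parts in $z$ of $u(t,z)=m(t,X(t)+z)-m(t,X(t))$. Thus $Q(t,z)=q(t,X(t),z)$. Both functions are bounded and Lipschitz in $z$, and both vanish at $z=0$. By \eqref{burgers},
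\[
(\partial_t+\Lambda^\alpha)\big[m(t,X(t)+z)\big]=\tfrac12\partial_z(u^2)\,.
\]
The even part of $u^2$ is $Q^2+B^2$. Taking odd parts we therefore find
\begin{equation}\label{frame}
\partial_tQ+\cL Q=\tfrac12\partial_z(Q^2+B^2)\,,\qquad z>0\,.
\end{equation}
The lack of symmetry appears only through $B^2$, and this term has a favourable sign against any decreasing test function. By narrow convergence we also have
\begin{equation}\label{lsc}
\lim_{t_0\to0}Q(t_0,z)=z^\beta\,\Theta_{\rho_0}(x_0,z)\qquad\text{for all but countably many }z>0\,.
\end{equation}

We now construct the test function. The construction uses the classical link between self-similar Markov processes and exponential functionals of L\'evy processes \cite{La,BY}, which makes the monotonicity evident.

\begin{lemma}[The adjoint eigenfunction]\label{lem:psi}
There are $k\in(\beta,2\beta)$ and a smooth function $\Psi>0$ on $(0,\infty)$ such that
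\begin{equation}\label{psi}
\Psi+\cL\Psi+S\Psi'=0\,,\qquad -z\Psi'\ge k\Psi\,,\qquad \Psi+z|\Psi'|\le C_sz^{-s}\quad\text{for every }s\in[k,2)\,.
\end{equation}
It can be normalized so that its moments $\mu(s)=\int_0^\infty z^{s-1}\Psi\,dz$ satisfy
\begin{equation}\label{moments}
\mu(2\beta)=\frac1{\beta\kappa}\,,\qquad\mu(1+\beta)=1\,,\qquad\mu(2)=(1+\beta)\kappa\,.
\end{equation}
\end{lemma}

\begin{proof}
{\em The exponent.} The function $f(s)=\kappa s-\lambda(-s)$ is convex on $(-1-\alpha,2)$. By Proposition \ref{prop:power},
\[
f(-1)=-\kappa\,,\qquad f(\beta)=\beta\kappa-\lambda_0<0\,,\qquad f(2\beta)=\beta\kappa\,,\qquad f(1+\beta)=(1+\beta)\kappa\,.
\]
So $f$ has a zero $k\in(\beta,2\beta)$, and $f<0$ on $[-1,k)$.

{\em Definition and bounds.} Let $\nu$ be the image of the measure $\sigma^{-k}J(1,\sigma)\,d\sigma$ under $\sigma\mapsto\log\sigma$. Then $\int\min(1,|v|)\,\nu(dv)<\infty$. Let $\xi$ be the L\'evy process issued from $0$ with generator
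\[
\mathcal Gg(y)=-\kappa g'(y)+\int_\R\big(g(y+v)-g(y)\big)\,\nu(dv)\,.
\]
From \eqref{lambda} and $\lambda(-k)=\kappa k$ we get
\[
\E\,e^{-(s-k)\xi_t}=e^{tf(s)}\,,\qquad-1-\alpha<s<2\,.
\]
Put $I_t=\int_0^te^{\alpha\xi_\tau}\,d\tau$ and $I=I_\infty$. Since $f(k-\alpha)<0$, we have $\E I<\infty$, and so $0<I<\infty$ almost surely. For $k\le s<2$, Jensen's inequality gives
\[
\E\,I^{-(s-k)/\alpha}\le\E\,I_1^{-(s-k)/\alpha}\le\int_0^1e^{tf(s)}\,dt<\infty\,.
\]
Define
\begin{equation}\label{defpsi}
\Psi(z)=z^{-k}\,\E\exp(-z^\alpha I)\,.
\end{equation}
The second factor is positive and decreasing, whence $-z\Psi'\ge k\Psi$. The upper bounds in \eqref{psi} follow from $(1+v)e^{-v}\le C_sv^{-(s-k)/\alpha}$ with $v=z^\alpha I$.

{\em The equation.} The function $g(y)=\E\exp(-e^{\alpha y}I)$ is bounded with all its derivatives, being an average of translates of $\exp(-e^{\alpha y})$. We can write $I=I_t+e^{\alpha\xi_t}\tilde I$, where $\tilde I$ is a copy of $I$ independent of the process up to time $t$. Hence $g(y)=\E[\exp(-e^{\alpha y}I_t)\,g(y+\xi_t)]$, that is,
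\[
\frac{\E\,g(y+\xi_t)-g(y)}t=\E\Big[\frac{1-\exp(-e^{\alpha y}I_t)}t\,g(y+\xi_t)\Big]\,.
\]
As $t\to0$, $I_t/t\to1$ almost surely. Its expectation also tends to $1$, so it converges in $L^1$. We deduce that $\mathcal Gg=e^{\alpha y}g$. Since $\Psi(z)=z^{-k}g(y)$ with $y=\log z$, formula \eqref{L} gives
\[
\cL\Psi+S\Psi'=z^{-k-\alpha}\big((\lambda(-k)-\kappa k)g-\mathcal Gg\big)=-\Psi\,.
\]

{\em The moments.} For $k<s<2$ the moment $\mu(s)$ is finite. Since $\Psi$ is monotone,
\begin{equation}\label{fubini}
\int_0^\infty\!\!\int_0^\infty z^{s+\alpha-1}|\Psi(z)-\Psi(z')|J(z,z')\,dz'dz=\mu(s)\int_0^\infty|1-\sigma^{-s}|J(1,\sigma)\,d\sigma<\infty\,.
\end{equation}
We may thus multiply the equation by $z^{s+\alpha-1}$, integrate, and use Fubini's theorem. This gives $\mu(s+\alpha)=f(s)\mu(s)$. Take $s=2\beta$ and $s=1+\beta$, and multiply $\Psi$ by a constant so that $\mu(1+\beta)=1$. We obtain \eqref{moments}.
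\end{proof}

The probability density in Theorem \ref{BU} is $p_\alpha(z)=z^\beta\Psi(z)$.

\begin{proof}[Proof of Theorem \ref{BU}(a)]
By scaling we may assume $\ell=1$. Let $\rho$ be a regular solution on $(0,T)$. For $t_0\le t<T$ set
\[
H(t)=\int_0^\infty Q\Psi\,dz-\kappa=\int_0^\infty(Q-S)\Psi\,dz\,.
\]
Locally in time, $Q$, $B$ and $\partial_tQ$ are $O(\min(1,z))$. By \eqref{psi}, $H$ is therefore finite and differentiable, and we may integrate by parts in \eqref{frame} against $\Psi$ without boundary terms.

We also have $\int\Psi\,\cL Q=\int Q\,\cL\Psi$. Indeed $J$ is symmetric, and both double integrals converge absolutely. For the first one, $\int|Q(z)-Q(z')|J(z,z')\,dz'\le Cz^\beta$ because $Q$ is Lipschitz. For the second one, use $Q\le Cz$ and \eqref{fubini} with $s=1+\beta$. Dropping $B^2$ and using the equation for $\Psi$, we get
\[
H'\ge\int_0^\infty Q\,(\Psi-S|\Psi'|)\,dz+\frac12\int_0^\infty|\Psi'|Q^2\,dz=H+\kappa-\frac12\int_0^\infty|\Psi'|S^2\,dz+\frac12\int_0^\infty|\Psi'|(Q-S)^2\,dz\,.
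\]
By \eqref{moments}, $\frac12\int|\Psi'|S^2=\beta\kappa^2\mu(2\beta)=\kappa$. The constant terms cancel:
\begin{equation}\label{H}
H'\ge H+\frac12\int_0^\infty|\Psi'|(Q-S)^2\,dz\,.
\end{equation}
Moreover $\int\Psi^2/|\Psi'|\le\mu(2)/k\le2\kappa/\beta$. The Cauchy-Schwarz inequality then turns \eqref{H} into
\[
H'\ge H+\frac\beta{4\kappa}H^2\,.
\]
If $H(t_1)>0$ at some time $t_1$, it follows that $T\le t_1+\log\big(1+4\kappa/(\beta H(t_1))\big)$.

Suppose that the integral in (a) is at least $(1+h)\kappa$, with $h\ge0$. By \eqref{lsc} and Fatou's lemma, $\liminf_{t_0\to0}H(t_0)\ge h\kappa$. If $h>0$, we take $t_1=t_0\to0$ and obtain the stated bound on the lifespan. If $h=0$, we use $Q\le M/2$ in \eqref{H} to get
\[
H'\ge H+\eta\,,\qquad\eta=\frac12\int_0^\infty|\Psi'|(S-M/2)_+^2\,dz>0\,.
\]
Choose $t_0$ such that $H(t_0)>-\eta$. If $T$ were infinite, $H+\eta$ would grow exponentially and $H$ would become positive, a contradiction.
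\end{proof}

\begin{proof}[Proof of Theorem \ref{BU}(b)]
Assume that $\rho$ is global. We now test \eqref{frame} against the indicator function of a shrinking interval $(0,\ell(t))$. With $\phi_\ell(y)=(\ell-|y|)_+$, set
\[
F(t)=\int_0^{\ell(t)}Q\,dz=\frac12\int_\R\phi_\ell(y)\,\rho(t,X+y)\,dy\,,\qquad Z=\frac F{\ell^{1+\beta}}\,.
\]
A direct computation, followed by the concavity of $y\mapsto y^\beta$, gives
\[
\Lambda^\alpha\phi_\ell(y)=\frac{\lambda_0}{2\beta}\big(|y-\ell|^\beta+|y+\ell|^\beta-2|y|^\beta\big)\le\frac{\lambda_0}\beta\,\ell^{-\alpha}\phi_\ell(y)\,.
\]
Since $\int_0^\ell\cL Q\,dz=\frac12\int\rho(t,X+y)\Lambda^\alpha\phi_\ell(y)\,dy$, we deduce
\[
F'\ge\ell'Q(t,\ell)+\frac12Q(t,\ell)^2-\frac{\lambda_0}\beta\ell^{-\alpha}F\ge-\frac12(\ell')^2-\frac{\lambda_0}\beta\ell^{-\alpha}F\,.
\]
Let $Z_*=2\lambda_0/(\beta(1+\beta)^2)$ and choose $\ell'=-(1+\beta)Z_*\ell^\beta$. The inequality becomes
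\[
\ell^\alpha Z'\ge\frac{\lambda_0}\beta(Z-Z_*)\,.
\]
So if $Z(t_0)>Z_*$, then $Z>Z_*$ until $\ell$ vanishes, which happens in finite time. This contradicts $Z\le\frac12P\ell^\alpha$.

It remains to arrange $Z(t_0)>Z_*$. Pick $(x_0,r)$ with $\Theta_{\rho_0}(x_0,r)>4\kappa$ and take $\ell(t_0)=(1+\beta)r/\beta$. Integrating \eqref{lsc} over $r<z<\ell(t_0)$, we see that $Z(t_0)>4\kappa\beta^\beta(1+\beta)^{-1-\beta}$ for small $t_0$. This number is at least $Z_*$ provided that
\begin{equation}\label{four}
\frac{\lambda_0}{\beta\kappa}\le2\beta^\beta(1+\beta)^\alpha\,.
\end{equation}
By \eqref{lambda} and Jensen's inequality,
\[
\frac{\lambda_0}{\beta\kappa}=\frac{\Gamma(1+2\beta)}{\Gamma(1+\beta)^2}=\frac1\pi\int_0^\pi(4\cos^2\vartheta)^\beta\,d\vartheta\le2^\beta\,.
\]
So \eqref{four} follows from $(1+\alpha/\beta)^{\beta/\alpha}\le2+2\beta$. This last inequality holds because its left-hand side is at most $2$ when $\beta\le1/2$, and is always less than $3$.
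\end{proof}

\begin{remark}[An exact dichotomy]
Take $\rho_0=a\rho_*\mathbf 1_{[-1,1]}$. If $a\le1$ the solution is global and becomes smooth at once, by Theorem \ref{global}. If $a>1$ there is no regular solution on any time interval, as we see by letting $\ell\to0$ in the bound on the lifespan. The latter conclusion holds whenever $\liminf_{r\to0}\Theta_{\rho_0}(x_0,r)>\kappa$ at some point $x_0$.
\end{remark}

\section{Optimality of the constants: proof of Theorem \ref{opt}}\label{sec:opt}

The moments \eqref{moments} lead to a form of criterion (a) which does not mention $p_\alpha$.

\begin{lemma}[A finite range of scales]\label{lem:scales}
Let $0<\varepsilon\le1$ and $L=(32/(\beta\varepsilon^2))^{1/\alpha}$. If $\Theta_{\rho_0}(x_0,r)\ge(1+\varepsilon)\kappa$ for all $r$ in some interval $[r_0,Lr_0]$, there is no global regular solution.
\end{lemma}

\begin{proof}
By \eqref{moments}, $\int z^{-\alpha}p_\alpha\,dz=1/(\beta\kappa)$ and $\int z^\alpha p_\alpha\,dz\le2\kappa$. Let $z_0^\alpha=\beta\kappa\varepsilon/4$, so that $(Lz_0)^\alpha=8\kappa/\varepsilon$. By Markov's inequality, each of $(0,z_0)$ and $(Lz_0,\infty)$ has probability at most $\varepsilon/4$ under $p_\alpha$. For $\ell=r_0/z_0$, the integral in Theorem \ref{BU}(a) is therefore at least $(1+\varepsilon)(1-\varepsilon/2)\kappa\ge\kappa$.
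\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
(i) The data $\rho_0^j=(\rho_*\mathbf 1_{[-j,j]})*\eta_j$ are even and belong to $C_c^\infty$. They satisfy $\mor{\rho_0^j}\le\kappa$, and $\Theta_{\rho_0^j}(0,z)\to\kappa$ for each $z>0$. Hence $\int\Theta_{\rho_0^j}(0,z)p_\alpha(z)\,dz\to\kappa$. They give global solutions by Theorem \ref{global}, so the constant in Theorem \ref{BU}(a) cannot be decreased. For any $\varepsilon>0$ and large $j$, the datum $(1+\varepsilon)\rho_0^j$ has norm at most $(1+\varepsilon)\kappa$ and blows up by Theorem \ref{BU}(a). So the constant in Theorem \ref{global} cannot be increased.

(ii) The bound $K_2^*\le4\kappa$ is Theorem \ref{BU}(b). For the lower bound, take $\rho_0\in C_c^\infty$ with $\mor{\rho_0}=\kappa$, and let $\rho^\varepsilon$ be the solution with datum $(1+\varepsilon)\rho_0$, $0\le\varepsilon\le1$. By Proposition \ref{prop:local} there is $t_1>0$ such that $\rho^\varepsilon(t_1)$ is uniformly bounded and converges to $\rho^0(t_1)$ in $L^1$ as $\varepsilon\to0$. By \eqref{holder} it also converges in the Morrey norm. Since $\mor{\rho^0(t_1)}<\kappa$, Theorem \ref{global} applies to $\rho^\varepsilon(t_1)$ for small $\varepsilon>0$. So $\rho^\varepsilon$ is global, and $K_2^*>\kappa$.

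From now on take $\varepsilon=\alpha\beta$ in Lemma \ref{lem:scales}, so that $\log L=\alpha^{-1}\log(32/(\alpha^2\beta^3))$. For $r_0\le r\le Lr_0$ we have $\Theta_{\rho_0}(x_0,r)\ge L^{-\beta}\Theta_{\rho_0}(x_0,r_0)$. Therefore $K_2^*\le(1+\varepsilon)L^\beta\kappa$, and $(1+\varepsilon)L^\beta\to1$ as $\alpha\to1$.

(iii) The lower bound follows from Theorem \ref{global} and \eqref{holder}. For the upper bound, let $a=(1+\varepsilon)\kappa$ and
\[
\rho_0(x)=a\,\mathbf 1_{\{|x|\le1\}}+a\beta|x|^{-\alpha}\,\mathbf 1_{\{1<|x|\le L\}}\,.
\]
Then $\Theta_{\rho_0}(0,r)=a$ for $1\le r\le L$, so the solution blows up by Lemma \ref{lem:scales}. Computing $\|\rho_0\|_{L^{1/\alpha}}$ we obtain
\[
\frac{K_1^*}{2^\alpha\kappa}\le(1+\alpha\beta)\big(1+\beta^{1/\alpha}\log L\big)^\alpha\,.
\]
The right-hand side tends to $1$ as $\alpha\to0$ and as $\alpha\to1$.
\end{proof}

\begin{remark}[The critical mass as $\alpha\nearrow1$]
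Fix a bounded probability density $\varphi$ and $\varepsilon>0$. Then $\mor{\varphi}\to1/2$ as $\alpha\to1$. By Theorems \ref{global} and \ref{opt}(ii), for $\alpha$ close enough to $1$ the solution with datum $M\varphi$
\[
\text{is global if}\quad M\le\frac{4-\varepsilon}{\pi(1-\alpha)}\,,\qquad\text{and blows up if}\quad M\ge\frac{4+\varepsilon}{\pi(1-\alpha)}\,.
\]
To leading order there is thus a critical mass which does not depend on the profile. It diverges as $\alpha\to1$, in agreement with the absence of blow-up for $\alpha=1$.
\end{remark}

\end{document}
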